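# The higher order Liouville equation: classification without finite volume, sharp asymptotics, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Martinazzi classified the finite-volume solutions of $(-\Delta)^{n/2}u=(n-1)!\,e^{nu}$ on $\mathbb R^n$, for even $n\ge4$. We improve this classification in three ways. First, with no assumption on the volume, every solution with $u\ge -o(|x|)$, or with scalar curvature at least $-e^{o(|x|)}$, is spherical. In $\mathbb R^4$, volume growth $o(R)$ forces finite volume. All three thresholds are optimal. Second, we replace the error $o(\log|x|)$ in Martinazzi's expansion by a constant plus a power of $|x|$ with an explicit exponent. Third, we show that every polynomial allowed by the classification occurs, and we find the exact range of volumes when the polynomial is concave.

## 1. Introduction

Let $n=2m\ge4$. We consider smooth solutions of
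$$(-\Delta)^m u=(n-1)!\,e^{nu}\quad\text{in }\mathbb R^n. \tag{1}$$
The metric $g=e^{2u}|dx|^2$ then has constant $Q$-curvature $(n-1)!$. Put
$$d\mu=\frac{e^{nu}}{|S^n|}\,dx,\qquad M(R)=\mu(B_R),\qquad \alpha=\mu(\mathbb R^n)\in(0,\infty].$$
The solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ are called *spherical*.

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $f^\pm=\max(\pm f,0)$, and $\operatorname{av}_E f$ is the mean of $f$ over $E$. Let $\mathcal P$ be the set of polynomials on $\mathbb R^n$ that have degree at most $n-2$ and are bounded above. Recall that
$$(-\Delta)^m(-2\log|x|)=(n-1)!\,|S^n|\,\delta_0. \tag{2}$$

### 1.1 Previous results

The following theorem is due to Lin [15] for $n=4$ and to Martinazzi [16] in general, who uses work of Wei–Xu [20]. See Theorems 1 and 2, Lemma 9 and Corollary 14 in the arXiv version of [16].

**Theorem A.** *Let $u$ solve (1) with $\alpha<\infty$. Then $u$ is bounded above and*
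$$u=v+p,\qquad v(x)=2\int\log\frac{|y|}{|x-y|}\,d\mu(y),\qquad p\in\mathcal P.$$
*Moreover $v\ge-2\alpha\log\langle x\rangle-C$, and $v=-2\alpha\log|x|+o(\log|x|)$ at infinity. Each of the following is equivalent to $u$ being spherical: $p$ is constant; $u=o(|x|^2)$; $\Delta u\to0$ at infinity; the scalar curvature $\mathrm{Scal}_g$ is bounded below.*

We call $p$ the *polynomial part* of $u$. To my knowledge, the best further results are the following.

*The hypothesis.* Theorem A has been extended to odd dimensions and to singular weights [9, 10], and scalar curvature conditions are studied further in [14]. These works assume finite total $Q$-curvature. Rigidity without finite volume is known for the second-order equation on surfaces; see Eremenko–Gui–Li–Xu [4], Ou [18] and the references there. Infinite-volume solutions exist in $\mathbb R^4$ [1].

*The expansion.* For $n=4$, Lin obtained $v=-2\alpha\log|x|+c+o(1)$. This form is sometimes quoted for all $n$, but [16] proves only the error $o(\log|x|)$.

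*The converse.* Every $\alpha\in(0,1)$ can be prescribed together with $p$, provided $p(x)\to-\infty$ as $|x|\to\infty$. This is due to Wei–Ye [21] for $n=4$ and to Hyder–Martinazzi [11] when $x\cdot\nabla p\to-\infty$. Hyder [7] proved it for all such $p$ in odd dimensions and noted that his proof adapts to even ones. Hyder and Martinazzi [11, §1] asked whether, for $\alpha<1$, the necessary condition
$$\int e^{np}\langle x\rangle^{-2n\alpha}\,dx<\infty \tag{3}$$
is sufficient. For $n\ge6$ there are also solutions with arbitrarily large $\alpha$, but with $p$ not prescribed [17, 6, 8].

### 1.2 New results

**Theorem 1 (no finite-volume hypothesis).** *Let $u$ be any smooth solution of (1).*

*(a) If $\operatorname{av}_{B_R}u^-=o(R)$, in particular if $u\ge-o(|x|)$, then $u$ is spherical.*

*(b) If $\log(1+\mathrm{Scal}_g^-)=o(|x|)$, then $u$ is spherical.*

*(c) Suppose $M(R)=o(R)$. If $n=4$, or if $\operatorname{av}_{B_R}u^-=o(R^4)$, then $\alpha\le1$ and the polynomial part has degree at most $2$. In particular, when $M(R)=o(R)$, each of the conditions $u=o(|x|^2)$ and $\Delta u\to0$ implies that $u$ is spherical.*

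*(d) The linear thresholds above are optimal. For every $\varepsilon>0$ there is a solution with $\alpha=\infty$ and*
$$|u|\le\varepsilon|x|+C,\qquad \mathrm{Scal}_g\ge-Ce^{\varepsilon|x|},\qquad M(R)\le\varepsilon R.$$

For $p\in\mathcal P$, let $L=\{e\in\mathbb R^n:\partial_ep\equiv0\}$ and $\ell(p)=\dim L$. Define
$$\kappa(p)=\inf\Big\{s\in\mathbb R:\int e^{np}\langle x\rangle^{-s}dx<\infty\Big\}\in[-\infty,n],$$
$$d(p)=\limsup_{r\to\infty}\frac{1}{\log r}\,\log\sup_{x}\int_{B_r(x)}e^{np}\,dy.$$

**Theorem 2 (asymptotics).** *Let $u$ solve (1) with $\alpha<\infty$ and polynomial part $p$. Then $\tau_*:=2n\alpha-\kappa(p)$ is strictly positive. There is a constant $c$ such that*
$$u(x)=p(x)-2\alpha\log|x|+c+O(|x|^{-\tau}) \tag{4}$$
*for every $\tau\in(0,1]$ with $\tau<\tau_*$. The expansion (4) fails for every $\tau>\tau_*$.*

Let $\mathcal A(p)$ be the set of values $\alpha$ attained by finite-volume solutions whose polynomial part is $p$ plus a constant.

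**Theorem 3 (converse).** *Let $p\in\mathcal P$ be nonconstant.*

*(a) We have $\ell(p)\le d(p)\le n-1$ and*
$$\big(d(p)/n,\,1\big)\subset\mathcal A(p)\subset\big(\ell(p)/n,\,\infty\big).$$
*Thus every nonconstant polynomial allowed by Theorem A occurs, with every $\alpha\in(1-\frac1n,1)$.*

*(b) If $p$ is concave, for instance quadratic, then $\mathcal A(p)=(\ell(p)/n,\,1)$.*

*(c) $\mathcal A(p)$ contains all of $(0,1)$ if and only if $\kappa(p)\le0$.*

For $p=-x_1^2$ we get $\mathcal A(p)=(1-\frac1n,1)$, so the universal interval in (a) is optimal. For this $p$, condition (3) holds whenever $\alpha>\frac{n-1}{2n}$. Hence the question of Hyder and Martinazzi has a negative answer for (1).

For $n\ge6$, the polynomial $p=-x_1^2x_2^2-x_3^2-\dots-x_n^2$ satisfies $\int_{B_R}e^{np}\asymp\log R$, so $\kappa(p)=0$. By (c), the exponent $\tau_*=2n\alpha$ can be arbitrarily small. So no single $\tau>0$ works in (4) for all solutions.

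In dimension four the theorems determine all possible asymptotic data.

**Corollary 4.** *Let $\Delta^2u=6e^{4u}$ in $\mathbb R^4$ and $\int_{B_R}e^{4u}=o(R)$. Then either $u$ is spherical or, after a rigid motion,*
$$u(x)=-\sum_{i=1}^k a_ix_i^2-2\alpha\log|x|+c+O(|x|^{-1}),$$
*where $1\le k\le4$, $a_i>0$ and $1-\frac k4<\alpha<1$. Every such choice of $k,a_1,\dots,a_k,\alpha$ occurs.*

The main new tool is a Hamilton–Jacobi inequality for an extension of $u$ to a half-space (Lemma 7).

For $n\ge6$, I do not determine $\mathcal A(p)$ for every nonconcave $p$, and I do not know whether the $o(R^4)$ condition in Theorem 1(c) is needed for finiteness of the volume.

Throughout, $\chi_R=\chi_1(\cdot/R)$, where $\chi_1$ is smooth, radially nonincreasing, equal to $1$ on $B_1$ and to $0$ outside $B_2$.

## 2. Two Pohozaev identities

The symmetrization used here is the standard way to obtain Pohozaev identities for integral equations; compare [22].

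**Lemma 5.** *Let $u=v+p$ have finite volume, with $p$ nonconstant. Then $\alpha>\ell(p)/n$. If $(x-x_0)\cdot\nabla p\le0$ on $\mathbb R^n$ for some $x_0$, then $\alpha<1$.*

*Proof.* The measure $\mu$ is finite and has bounded density, so $\nabla v(x)=-2\int\frac{x-y}{|x-y|^2}d\mu(y)$. For a compactly supported smooth vector field $X$, integration by parts and symmetrization give
$$\frac1n\int\operatorname{div}X\,d\mu=\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu\, d\mu-\int X\cdot\nabla p\,d\mu .$$

Let $\Pi$ be the orthogonal projection onto $L\neq\mathbb R^n$, and take $X=\chi_R\,\Pi x$. These fields are uniformly Lipschitz and satisfy $X\cdot\nabla p=0$. By dominated convergence,
$$\frac{\ell(p)}n\,\alpha=\iint\frac{|\Pi(x-y)|^2}{|x-y|^2}\,d\mu\, d\mu<\alpha^2 .$$

For the second claim take $X=\chi_R\,(x-x_0)$, and use monotone convergence in the last term. This gives
$$\alpha=\alpha^2+\int|(x-x_0)\cdot\nabla p|\,d\mu.$$
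The integral is positive because $p$ is nonconstant. ∎

## 3. Removing the finite-volume hypothesis

### 3.1 An extension to the half-space

In §§3.1–3.3 we assume the hypotheses of Theorem 1(c). Since $M(R)=o(R)$, dyadic summation gives
$$\int_{|y|\ge R}\frac{d\mu}{|y|^2}=o(1/R),\qquad \int_{B_R}\frac{d\mu}{\langle y\rangle}=O(\log R). \tag{5}$$
For $z\in\mathbb R^n$ and $t\ge0$ set
$$W(z,t)=\int\Big[\frac12\log\frac{|z-y|^2+t^2}{\langle y\rangle^2}+\frac{z\cdot y}{\langle y\rangle^2}\Big]d\mu(y).$$
Suppose $R\ge1$, $|z|,t\le R$ and $|y|\ge4R$. Then the integrand is $O(R^2/|y|^2)$, and its first derivatives in $(z,t)$ are $O(R/|y|^2)$. Also, $\mu$ has locally bounded density. Hence $W$ is $C^1$ on $\{t>0\}$, $W(\cdot,0)$ is $C^1$, and both may be differentiated under the integral. Splitting the integral at $|y|=4R$ and using (5), we get
$$\operatorname{av}_{B_R}|W(\cdot,0)|=O(R\log R). \tag{6}$$

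**Lemma 6.** *The function $q=-\frac12u-W(\cdot,0)$ is a convex polynomial of degree at most $2$.*

*Proof.* By (2), $\Delta^mq=0$. Since $\operatorname{av}_{B_R}u^+\le\operatorname{av}_{B_R}e^{nu}\to0$, (6) gives
$$\operatorname{av}_{B_R}q^-=O(R\log R). \tag{7}$$
We now argue as in [16, Theorem 5]. By Pizzetti's formula, $\operatorname{av}_{B_R}q$ is a polynomial in $R$ of degree at most $n-2$. So $\operatorname{av}_{B_R}|q|=O(R^{n-2})$. The interior estimate
$$\sup_{B_{R/4}}|D^{n-1}q|\le CR^{1-n}\operatorname{av}_{B_R}|q|$$
then shows that $q$ is a polynomial of degree $k\le n-2$.

If $\operatorname{av}_{B_R}u^-=o(R^4)$, then $\operatorname{av}_{B_R}|q|=o(R^4)$. Thus $k\le3$ under either hypothesis. If $k\ge2$, then (7) forces the leading homogeneous part of $q$ to be nonnegative. In that case $k=2$ and $q$ is convex. ∎

Put $U(z,t)=W(z,t)+q(z)$, so that $u=-2U(\cdot,0)$.

### 3.2 The Hamilton–Jacobi inequality

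**Lemma 7.** *For $t>0$ we have $\partial_tU\le|\nabla_zU|+1/t$.*

*Proof.* Fix $(z,t)$ and write
$$a=\partial_tU(z,t)=\int\frac{t\,d\mu(y)}{t^2+|y-z|^2},\qquad b=\nabla_zU(z,t),$$
$$\xi(y)=\frac{y-z}{t^2+|y-z|^2},\qquad \Gamma(x,y)=\frac{x-y}{|x-y|^2}+\xi(y).$$
Subtracting the formulas for $\nabla_zU(x,0)$ and $\nabla_zU(z,t)$ gives
$$-\tfrac12\nabla u(x)=\int\Gamma(x,y)\,d\mu(y)+b+\nabla q(x)-\nabla q(z). \tag{8}$$
From now on we use only (8), the convexity of $q$ and $M(R)=o(R)$. We may therefore translate coordinates so that $z=0$.

Let $\chi=\chi_R$. We have $\xi\cdot\nabla\chi\le0$ and $\operatorname{div}\xi\le n/(t^2+|x|^2)$. By convexity, $\xi(x)\cdot(\nabla q(x)-\nabla q(0))\ge0$. Set
$$a_R=\int\frac{t\chi\,d\mu}{t^2+|x|^2},\qquad h_R=\int\chi\xi\,d\mu .$$
Integration by parts and (8) give
$$\frac at\ge\frac1n\int\operatorname{div}(\chi\xi)\,d\mu=-\int\chi\,\xi\cdot\nabla u\,d\mu
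\ge2\iint\chi(x)\,\xi(x)\cdot\Gamma\,d\mu\, d\mu+2b\cdot h_R. \tag{9}$$

In the double integral insert $1=\chi(y)+(1-\chi(y))$. For the first part we use the identity
$$(\xi(x)-\xi(y))\cdot(x-y)=\frac{(t^2-x\cdot y)|x-y|^2+2\big(|x|^2|y|^2-(x\cdot y)^2\big)}{(t^2+|x|^2)(t^2+|y|^2)}.$$
By the Cauchy–Schwarz inequality it implies
$$\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\ge\frac{t^2}{(t^2+|x|^2)(t^2+|y|^2)}-\xi(x)\cdot\xi(y).$$
Symmetrizing in $x$ and $y$, we obtain
$$2\iint\chi(x)\chi(y)\,\xi(x)\cdot\Gamma\,d\mu\, d\mu\ge a_R^2-|h_R|^2+2|h_R|^2 .$$
Since $|h_R|^2+2b\cdot h_R\ge-|b|^2$, (9) yields
$$a/t\ge a_R^2-|b|^2+2E_R, \tag{10}$$
where
$$E_R=\iint\Phi\cdot\Gamma\,d\mu\, d\mu,\qquad \Phi(x,y)=\chi(x)(1-\chi(y))\,\xi(x).$$

We claim that $E_R\to0$. The field $\Phi$ vanishes unless $|x|\le2R$ and $|y|\ge R$. Let $D$ be the symmetric set of pairs with $R/2\le|x|,|y|\le4R$. On $D$,
$$|\Phi(x,y)\cdot\xi(y)|\le CR^{-2},\qquad|\Phi(x,y)-\Phi(y,x)|\le CR^{-2}|x-y|.$$
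After symmetrizing the singular term of $\Gamma$, we see that $D$ contributes at most $CR^{-2}M(4R)^2=o(1)$.

At points outside $D$ where $\Phi\neq0$, either $|x|<R/2$ or $|y|>4R$. In both cases $|y|\ge2|x|$, and so
$$|\Gamma(x,y)|\le\Big|\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\Big|+\Big|\xi(y)-\frac y{|y|^2}\Big|\le\frac{2|x|+t}{|y|^2}.$$
Also $|\xi(x)|(2|x|+t)\le3$. By (5), these points contribute at most
$$3M(2R)\int_{|y|\ge R}|y|^{-2}d\mu=o(1).$$
This proves the claim.

Letting $R\to\infty$ in (10) gives $a(a-1/t)\le|b|^2$. If $a>1/t$, it follows that $(a-1/t)^2\le|b|^2$. In all cases $a\le|b|+1/t$. ∎

### 3.3 The volume is finite

The function $f(t)=\min_{|\omega|\le1}U(t\omega,t)$ is locally Lipschitz on $(0,\infty)$. At a minimizing $\omega$, the first-order condition gives $\omega\cdot\nabla_zU=-|\nabla_zU|$. By Lemma 7, for almost every $t$,
$$f'(t)\le\partial_tU+\omega\cdot\nabla_zU\le1/t .$$
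Therefore
$$\min_{|z|\le t}U(z,t)\le\log t+C\qquad(t\ge2). \tag{11}$$
We compare this with two lower bounds, valid for $t\ge2$ and $|z|\le t$.

*Step 1: $M(t)=O(\log t)$.* By Jensen's inequality, the mean of $\log|x-y|$ over $x\in B_1(z)$ is at most $\frac12\log(|z-y|^2+1)$. Also, $\operatorname{av}_{B_1(z)}q-q(z)$ is constant. Using Jensen's inequality again, and $M(t+1)\le Ct$, we get
$$U(z,1)\ge-\tfrac12\operatorname{av}_{B_1(z)}u-C\ge-\tfrac1{2n}\log\operatorname{av}_{B_1(z)}e^{nu}-C\ge-C\log t. \tag{12}$$
Moreover,
$$U(z,t)-U(z,1)=\frac12\int\log\frac{|z-y|^2+t^2}{|z-y|^2+1}\,d\mu(y)\ge\frac{M(t)}2\log\frac{20}{17}.$$
Indeed, the quotient is at least $1$ everywhere, and at least $\frac{5t^2}{4t^2+1}\ge\frac{20}{17}$ for $y\in B_t$. Together with (11), this proves Step 1.

*Step 2: $\alpha<\infty$.* By Step 1,
$$\int_{\langle y\rangle>t}\langle y\rangle^{-1}d\mu=O(t^{-1}\log t).$$
So the term linear in $z$ can be moved from $W$ into $q$. That is, $U=W_0+q_0$, where $q_0$ is a convex polynomial of degree at most $2$ and
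$$W_0(z,t)=\frac12\int\log\frac{|z-y|^2+t^2}{\langle y\rangle^2}\,d\mu(y).$$
By dominated convergence,
$$W_0(z,1)\le\int\log\big(1+|z|/\langle y\rangle\big)\,d\mu=o(|z|).$$
Hence (12) gives $q_0\ge-o(|z|)$. A convex polynomial of degree at most $2$ with this property is bounded below.

We now bound $\frac12\log\frac{|z-y|^2+t^2}{\langle y\rangle^2}$ from below.

- If $\langle y\rangle\le2t$, it is at least $\log(t/\langle y\rangle)\ge\log^+(t/\langle y\rangle)-\log2$.
- If $\langle y\rangle>2t$, it is at least $\log(1-t/\langle y\rangle)\ge-2t/\langle y\rangle$, because $\langle z-y\rangle\ge\langle y\rangle-t$.

With Step 1, these bounds give
$$U(z,t)\ge\int\log^+\frac t{\langle y\rangle}\,d\mu(y)-C\log t .$$
Combine this with (11), divide by $\log t$, and apply Fatou's lemma as $t\to\infty$. We obtain $\alpha<\infty$.

### 3.4 Proof of Theorem 1(a)–(c)

**(c)** By §3.3, Theorem A applies. Since $v+2W_0(\cdot,0)$ is constant, $p$ equals $-2q_0$ plus a constant. If $p$ is constant, then $u$ is spherical and $\alpha=1$. Otherwise $p$ is a concave quadratic polynomial bounded above, so it has a maximum point $x_0$. Lemma 5 then gives $\alpha<1$.

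For the last assertion, either condition implies $\operatorname{av}_{B_R}u=O(R^2)$. As $\operatorname{av}_{B_R}u^+\to0$, we get $\operatorname{av}_{B_R}u^-=O(R^2)$. So the volume is finite, and Theorem A shows that $u$ is spherical.

**(a)** Test (1) with $\chi_R^{2n}$, which satisfies $|\Delta^m\chi_R^{2n}|\le CR^{-n}\chi_R^n$. Put $I=\int e^{nu}\chi_R^{2n}$. Using $u^+\le e^{nu/2}$ and the Cauchy–Schwarz inequality, we get
$$I\le C\operatorname{av}_{B_{2R}}u^-+CR^{-n/2}I^{1/2}.$$
Hence $M(R)=o(R)$, and the volume is finite by (c). By Theorem A, $\operatorname{av}_{B_R}|p|=o(R)$. So $p$ is constant and $u$ is spherical.

**(b)** The function $w=e^{(n-2)u/2}$ satisfies
$$\Delta w=-\frac{n-2}{4(n-1)}\,\mathrm{Scal}_g\,w^{1+4/(n-2)}.$$
For $R\ge2$ let
$$\Lambda=1+\sup_{B_{2R}}\mathrm{Scal}_g^-,\qquad \delta=\min\Big\{\min_{|x|=1}w,\ (4R^2\Lambda)^{-(n-2)/4}\Big\}.$$
By hypothesis, $|\log\delta|=o(R)$.

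On the annulus $1\le|x|\le2R$ let $\varphi=\delta\big(|x|^{1-n}-(2R)^{1-n}\big)$. Then $0\le\varphi\le\delta$, and $\varphi\le w$ on the boundary. At any point where $w<\varphi$,
$$\Delta w\le\Lambda\delta^{4/(n-2)}\varphi\le\frac{\varphi}{4R^2}<(n-1)\delta|x|^{-n-1}=\Delta\varphi .$$
So $w-\varphi$ has no negative minimum. In particular $w\ge\frac12\delta R^{1-n}$ on $|x|=R$. Thus $u\ge-o(|x|)$, and (a) applies. ∎

Part (d) is proved in §6.

## 4. Polynomials bounded above

Let $p\in\mathcal P$. Adding a constant, assume $p\le0$. Put $d\nu=e^{np}dx$ and $D=\deg p$, and let $x'$ be the orthogonal projection of $x$ onto $L^\perp$.

**Lemma 8.** *If $p$ is nonconstant, there are $C>0$ and $\delta\in(0,1]$ such that, for all $x\in\mathbb R^n$ and $r>0$,*
$$\text{(i)}\ \ \nu(B_r(x))\le Cr^{n-1},\qquad\qquad\text{(ii)}\ \ \nu(B_1(x))\le C\langle x'\rangle^{-\delta}.$$

*Proof.* (i) Choose a unit vector $e$ at which the leading homogeneous part of $p$ does not vanish. On every line parallel to $e$, the polynomial $p$ has degree $D$ and the same leading coefficient. Factoring over $\mathbb C$ shows that $\{|p|\le s\}$ meets such a line in a set of length at most $Cs^{1/D}$. So the integrals of $e^{np}$ over these lines are uniformly bounded. Fubini's theorem gives (i).

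(ii) Let $N(x)=\sup_{B_1(x)}|p|$. By equivalence of norms on polynomials of degree at most $D$,
$$N(x)\ge c\sum_{|\gamma|\le D}|\partial^\gamma p(x)|\ge c'>0.$$
The Remez inequality of Brudnyi–Ganzburg [2] states that $\sup_B|p|\le(4n|B|/|E|)^D\sup_E|p|$ for every ball $B$ and every $E\subset B$ of positive measure. Consequently
$$\nu(B_1(x))=\int_0^\infty ne^{-ns}\,\big|B_1(x)\cap\{|p|\le s\}\big|\,ds\le CN(x)^{-1/D}.$$

It remains to bound $|x'|$ by a power of $N(x)$. This is a quantitative form of a fact about complete polynomials [5, §10.2], and we give a direct proof.

Let $\mathcal B$ be the unital algebra generated by $p$ and all its derivatives. It is closed under differentiation. Choose orthonormal coordinates in which the linear forms belonging to $\mathcal B$ are spanned by $x_1,\dots,x_k$. Set $\mathcal B_0=\mathbb R[x_1,\dots,x_k]\subset\mathcal B$.

Suppose $h\in\mathcal B\setminus\mathcal B_0$ has minimal degree. Then every $\partial_ih$ lies in $\mathcal B_0$, so $\partial_j\partial_ih=0$ for all $i$ and all $j>k$. Thus $\partial_jh=c_j$ is constant for $j>k$, and $h-\sum_{j>k}c_jx_j\in\mathcal B_0$. It follows that $\sum_{j>k}c_jx_j\in\mathcal B$, so all $c_j$ vanish. Then $h\in\mathcal B_0$, a contradiction.

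Hence $p\in\mathcal B_0$, which implies $|x'|\le|(x_1,\dots,x_k)|$. Each of $x_1,\dots,x_k$ is a polynomial in the $\partial^\gamma p(x)$. So $|x'|$ is at most a constant times a power of $N(x)$. ∎

**Lemma 9.** *The set of $s\in\mathbb R$ for which $\int\langle x\rangle^{-s}d\nu<\infty$ is open.*

*Proof.* This is clear for constant $p$. Otherwise let $P=1-p\ge1$, and consider the polynomial $F(\zeta)=|\zeta|^{2D}P(\zeta/|\zeta|^2)$. After the inversion $x=\zeta/|\zeta|^2$, the question is whether
$$\exp\big(-nF(\zeta)|\zeta|^{-2D}\big)\,|\zeta|^{s-2n}$$
is integrable near $0$. Both $F$ and $|\zeta|^2$ vanish only at $0$.

We use Hironaka's resolution theorem in its simultaneous real-analytic form; see [19, Chapter 2]. It gives a proper analytic map $\pi$ from a manifold onto a neighbourhood of $0$, which is a diffeomorphism off $\pi^{-1}(0)$. Near each point of $\pi^{-1}(0)$, in suitable coordinates, each of $F\circ\pi$, $|\pi|^2$ and the Jacobian of $\pi$ is a monomial times a nonvanishing analytic function.

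Cover the compact set $\pi^{-1}(0)$ by finitely many relatively compact coordinate cubes. Integrability is then equivalent to the convergence of finitely many integrals of the form
$$\int_{(-1,1)^n}\exp\Big(-\theta(w)\prod_i|w_i|^{-a_i}\Big)\prod_i|w_i|^{sb_i+c_i}\,dw .$$
Here $\theta$ lies between two positive constants, and $\theta,a_i,b_i,c_i$ do not depend on $s$. Since $P\ge1$, all $a_i\ge0$.

Such an integral converges if and only if $sb_i+c_i>-1$ for every $i$ with $a_i=0$. For sufficiency, use $e^{-\lambda}\le C_k\lambda^{-k}$ with $k$ large. For necessity, restrict to the region where $|w_j|\ge\frac12$ for all $j\ne i$. These finitely many strict inequalities define an open set of $s$. ∎

## 5. Proof of Theorem 2

By Theorem A, for every $\varepsilon>0$,
$$C^{-1}e^{np}\langle x\rangle^{-2n\alpha}\le e^{nu}\le C_\varepsilon\, e^{np}\langle x\rangle^{-2n\alpha+\varepsilon}.$$
The lower bound gives (3), so $2n\alpha>\kappa(p)$ by Lemma 9. The two bounds also show that
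$$\int\langle y\rangle^\sigma d\mu\quad\text{is finite for }\sigma<\tau_*\text{ and infinite for }\sigma>\tau_*. \tag{13}$$
In particular $c=2\int\log|y|\,d\mu$ is finite, and
$$u(x)-p(x)+2\alpha\log|x|-c=-2T(x),\qquad T(x)=\int\log\frac{|x-y|}{|x|}\,d\mu(y).$$

Let $0<\tau\le1$, $\tau<\sigma<\tau_*$ and $|x|=R\ge4$. We split the integral into three regions.

- On $|y|\le R/2$, the integrand has modulus at most $2|y|/R\le2(|y|/R)^\tau$.
- The ball $|x-y|<1/R$ contributes $O(R^{-n}\log R)$, since $\mu$ has bounded density.
- On the remaining set, the integrand has modulus at most $C\log|y|\le CR^{-\tau}|y|^\sigma$.

By (13), $T(x)=O(R^{-\tau})$. This proves (4).

For optimality, note that the mean of $\log|x-y|$ over $|x|=R$ is a symmetric function of $R$ and $|y|$. By subharmonicity it is at least $\log|y|$, hence at least $\log\max(R,|y|)$. Therefore
$$\operatorname{av}_{\partial B_R}T\ge(\log2)\,\mu(\{|y|\ge2R\}).$$
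If (4) held with some $\tau>\tau_*$, we would have $\mu(\{|y|\ge R\})=O(R^{-\tau})$. All moments of order less than $\tau$ would then be finite, contradicting (13). ∎

## 6. Existence

We minimize a free energy over probability densities. This formulation comes from the logarithmic Hardy–Littlewood–Sobolev inequality [3] and from statistical mechanics [12]; see [13] for a recent use in a radial problem. The point here is a decomposition of the energy that gives compactness even when the weight is not integrable.

**Proposition 10.** *Let $L\subset\mathbb R^N$ be a subspace, and let $K:\mathbb R^N\to(0,1]$ be continuous and invariant under translations by $L$. Let $G(x)=\beta\log|x|$ with $\beta>0$, or $G(x)=|x|$. Suppose that for some $\varepsilon>0$ the function*
$$J(y)=\int K(x)\,e^{-G(x-y)+\varepsilon|G(x-y)|}\,dx$$
*is bounded and tends to $0$ as $\operatorname{dist}(y,L)\to\infty$. (The last condition is void if $L=\mathbb R^N$.)*

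*Then there are a probability density $\rho$ and a constant $Z\in(0,\infty)$ such that*
$$\int G^+\rho<\infty,\qquad\rho=Z^{-1}Ke^{-2G*\rho}\quad\text{a.e.}$$

*Proof.* For probability densities $\rho,\sigma$ let $\operatorname{Ent}(\rho|\sigma)=\int\rho\log(\rho/\sigma)\in[0,\infty]$. This vanishes only when $\rho=\sigma$, and it is lower semicontinuous in $\rho$ under weak $L^1$ convergence.

*The functional.* Let $\sigma_y(x)=J(y)^{-1}K(x)e^{-G(x-y)+\varepsilon|G(x-y)|}$, which is a probability density. Define
$$\Psi_\rho(y)=\operatorname{Ent}(\rho|\sigma_y)+\varepsilon(|G|*\rho)(y)-\log J(y),\qquad \mathcal F(\rho)=\int\Psi_\rho\,\rho .$$
Each of the three terms in $\Psi_\rho$ is bounded below, uniformly in $\rho$ and $y$.

Put $H(\rho)=\int\rho\log(\rho/K)$. Expanding the logarithm shows that $\Psi_\rho(y)$ is finite exactly when $\rho\log(\rho/K)\in L^1$ and $(|G|*\rho)(y)<\infty$. In that case
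$$\Psi_\rho(y)=H(\rho)+(G*\rho)(y). \tag{14}$$
So $\mathcal F(\rho)$ is finite exactly when $\rho\log(\rho/K)$ and $(|G|*\rho)\rho$ are integrable, and then
$$\mathcal F(\rho)=H(\rho)+\int(G*\rho)\,\rho .$$
In particular, $\mathcal F$ is finite on bounded densities with compact support.

*Compactness.* Let $(\rho_k)$ be a minimizing sequence. Choose $y_k$ with $\Psi_{\rho_k}(y_k)\le\mathcal F(\rho_k)\le C$. Each of the three terms of $\Psi_{\rho_k}(y_k)$ is then bounded.

The bound on $-\log J(y_k)$ shows that $\operatorname{dist}(y_k,L)$ is bounded. Translating along $L$ preserves $\mathcal F$, so we may assume that $(y_k)$ is bounded.

The bound on $(|G|*\rho_k)(y_k)$ now gives $\int G^+\rho_k\le C$, and hence $\int\rho_k\log\langle x\rangle\le C$. By (14) and $K\le1$, we also have $\int\rho_k\log\rho_k\le H(\rho_k)\le C$. The elementary inequality
$$\rho\log^-\rho\le(N+1)\rho\log\langle x\rangle+\langle x\rangle^{-N-1}$$
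then yields $\int\rho_k\log^+\rho_k\le C$.

Thus $(\rho_k)$ is tight and uniformly integrable. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1$ to a probability density $\rho$, and $\int G^+\rho<\infty$.

*The limit is a minimizer.* For every $y$ we have $\liminf_k\Psi_{\rho_k}(y)\ge\Psi_\rho(y)$. The functions $f_j=\min\{j,\inf_{k\ge j}\Psi_{\rho_k}\}$ are bounded and increase with $j$. Weak convergence gives $\liminf_k\mathcal F(\rho_k)\ge\int f_j\rho$ for each $j$. By monotone convergence, $\liminf_k\mathcal F(\rho_k)\ge\mathcal F(\rho)$.

*The equation.* Since $\int G^+\rho<\infty$, we have $|G|*\rho\in L^1_{\rm loc}$. Put $\psi=2G*\rho$. Let $\sigma$ be a bounded probability density with compact support, and compare $\rho$ with $(1-s)\rho+s\sigma$, which has finite energy. Using the convexity of $H$ and letting $s\downarrow0$, we obtain
$$H(\rho)+\int\psi\rho\le H(\sigma)+\int\psi\sigma .$$
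For large $j$, take $\sigma=Z_j^{-1}Ke^{-\psi}\mathbf 1_{\{|x|\le j,\ |\psi|\le j\}}$, where $Z_j$ is the normalizing constant. The right side equals $-\log Z_j$. Letting $j\to\infty$ shows that $Z=\int Ke^{-\psi}$ is finite and that
$$\operatorname{Ent}(\rho\,|\,Z^{-1}Ke^{-\psi})=H(\rho)+\int\psi\rho+\log Z\le0 .$$
Hence $\rho=Z^{-1}Ke^{-\psi}$. ∎

### Proof of Theorem 3

We use the notation of §4.

**(a)** Lemma 8(i) gives $d(p)\le n-1$. Invariance along $L$ gives $\nu(B_r)\ge cr^{\ell(p)}$ for large $r$, so $d(p)\ge\ell(p)$. The second inclusion follows from Lemma 5.

Now let $d(p)/n<\alpha<1$ and put $\beta=n\alpha$. Choose $\varepsilon>0$ with $\beta(1-\varepsilon)>d(p)$ and $\beta(1+\varepsilon)<n$. For $K=e^{np}$ and $G=\beta\log|x|$, a dyadic decomposition gives
$$J(y)\le C\sum_{j\in\mathbb Z}2^{-\beta j+\varepsilon\beta|j|}\,\nu(B_{2^j}(y)).$$
This series has a summable majorant independent of $y$. For $j\le0$ use $\nu(B_r(y))\le Cr^n$, and for $j>0$ use the definition of $d(p)$. By Lemma 8(ii), each term tends to $0$ as $|y'|\to\infty$. So Proposition 10 applies.

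With the resulting $\rho$ and $Z$, set
$$u=p-2\alpha\,(\log|\cdot|*\rho)+\frac1n\log\frac{\alpha|S^n|}{Z}.$$
Then $u\in L^1_{\rm loc}$ and $e^{nu}=\alpha|S^n|\rho$. By (2) and $\Delta^mp=0$, the function $u$ solves (1) in distributions. Every such solution with $e^{nu}\in L^1_{\rm loc}$ is smooth [16, Corollary 8]. The normalized volume of $u$ is $\alpha$, and $u-v-p$ is constant. Thus $\alpha\in\mathcal A(p)$.

**(b)** The convex set $\Omega=\{p\ge p(0)-1\}$ contains a ball $B_r$. So it contains $B_{r/2}(x/2)$ for each $x\in\Omega$. By Lemma 8(ii), $|x'|$ is bounded on $\Omega$. Concavity then gives $p\le C-c|x'|$ for some $c>0$.

It follows that $d(p)=\ell(p)$ and that $p$ has a maximum point $x_0$. By concavity,
$$(x-x_0)\cdot\nabla p(x)\le p(x)-p(x_0)\le0.$$
Now combine (a) with Lemma 5.

**(c)** If $(0,1)\subset\mathcal A(p)$, Theorem 2 gives $\kappa(p)<2n\alpha$ for all $\alpha\in(0,1)$. Hence $\kappa(p)\le0$.

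Conversely, suppose $\kappa(p)\le0$. Then $\nu(B_R)=O(R^s)$ for every $s>0$. In particular $\ell(p)=0$, so $x'=x$. Let $r\ge1$, and let $\delta$ be as in Lemma 8.

- If $|x|\ge2r^{n/\delta}$, cover $B_r(x)$ by $Cr^n$ unit balls centred in it. Lemma 8(ii) gives $\nu(B_r(x))\le C$.
- If $|x|<2r^{n/\delta}$, then $\nu(B_r(x))\le\nu(B_{3r^{n/\delta}})=O(r^{sn/\delta})$ for every $s>0$.

So $d(p)=0$, and (a) applies. ∎

### Proof of Theorem 1(d)

We construct solutions that do not depend on $x_n$. For $n=4$, such solutions appear in [1].

Apply Proposition 10 with $N=n-1$, $K=1$, $L=\mathbb R^N$, $G=|x|$ and $\varepsilon=\frac12$. In $\mathbb R^N$ we have
$$\Delta|x|=(N-1)|x|^{-1},\qquad -\Delta|x|^{-j}=j(N-2-j)|x|^{-j-2}\quad(0<j<N-2).$$
Since $N=2m-1$, it follows that $(-\Delta)^m|x|=-c_0\delta_0$ for some $c_0>0$.

Let $w=-\frac2n|\cdot|*\rho+c$. Both $(-\Delta)^mw$ and $e^{nw}$ are positive multiples of $\rho$. So, for a suitable $c$,
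$$(-\Delta)^mw=(n-1)!\,e^{nw}\quad\text{in }\mathbb R^{n-1}.$$
The function $w$ is Lipschitz and concave, and it is smooth by elliptic regularity. Since $\int|y|\rho<\infty$, we have $w=-\frac2n|x|+O(1)$.

For $\lambda>0$, the function $u(x)=w(\lambda x_1,\dots,\lambda x_{n-1})+\log\lambda$ solves (1) and has infinite volume. It satisfies $|u|\le\frac2n\lambda|x|+C_\lambda$, and $M(R)\le C\lambda R$ with $C$ independent of $\lambda$. Since $\Delta u\le0$ and $\nabla u$ is bounded,
$$\mathrm{Scal}_g=-2(n-1)e^{-2u}\Big(\Delta u+\frac{n-2}2|\nabla u|^2\Big)\ge-C_\lambda e^{4\lambda|x|/n}.$$
Taking $\lambda$ small proves (d). ∎

### Proof of Corollary 4

By Theorem 1(c), the volume is finite. If $u$ is not spherical, then after a rigid motion $p=-\sum_{i\le k}a_ix_i^2+\text{const}$, with $k\ge1$ and $a_i>0$. Thus $\ell(p)=4-k$, and Theorem 3(b) gives $\mathcal A(p)=(1-k/4,1)$.

If $k=4$, then $\kappa(p)=-\infty$. If $k\le3$, then $\kappa(p)=4-k$, and so $\tau_*=8\alpha-(4-k)>4-k\ge1$. In both cases Theorem 2 applies with $\tau=1$. ∎
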